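\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\cW}{\mathcal W}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\im}{Im}
\begin{document}

\begin{center}
{\bf Periodic solutions of the modified tetrahedron equations\\
and rigidity of the Bazhanov--Baxter model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The relations which make composite $N$-state weights satisfy the tetrahedron
equation are shown to be equivalent to a periodic discrete Darboux system.
We prove that, for any number of layers, its only solutions in the physical
region are the inhomogeneous Bazhanov--Baxter models. This disproves a
conjecture of Boos, Mangazeev and Sergeev. For two layers and complex
parameters we obtain the generic solution, which has thirteen parameters,
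and classify the homogeneous solutions. Besides the two known homogeneous
models there is exactly one more.
\end{abstract}

\section{Introduction}

Commuting transfer matrices in three dimensions come from solutions of the
tetrahedron equation \cite{Z,BS}. The basic solution with finitely many spin
states is the $N$-state model of Bazhanov and Baxter \cite{BB,KMS}. Its weight
depends on the angles of a spherical triangle and on nothing that could serve
as a temperature. It is natural to ask whether such a parameter can be gained
by making the weights periodic instead of constant.

The modified tetrahedron equations (MTE) were introduced for this purpose in
\cite{MS,MSS}. They gave a checkerboard model with an elliptic modulus $k$, but
only in the static limit, where the triangle degenerates. Boos, Mangazeev and
Sergeev \cite{BMS} went beyond this limit with composite weights of eight cubes,
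subject to sixteen MTE. They reported a twelve-parameter solution, without
formulae. They also conjectured a homogeneous solution with three free angles
and a free modulus, containing both the Bazhanov--Baxter and the static model.
Boos \cite{Boos} then gave formulae for a six-parameter weight with a
two-parameter commuting family.

Von Gehlen, Pakuliak and Sergeev \cite{GPS} constructed composite vertex weights
with any number of layers from theta functions of an algebraic curve, and
identified the two-layer model with the case of genus one. This construction
does not tell whether a solution with $k\ne0$ exists near the physical
Bazhanov--Baxter model. The closest result known to us is that of Sergeev
\cite{S}, on the related classical equations with real fields and constant
spectral parameters. He argued, from the quadratic approximation and from the
soliton solutions, that in the spherical regime the homogeneous solution is the
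minimum of the energy.

Our main purpose is to settle this question for all periods. The result is that
a periodic solution whose weights lie in a certain open complex region,
containing the whole physical one, has $k=0$ on every cube. We assume nothing
about the spectral curve or about the size of $k$. In particular, the conjecture
of \cite{BMS} is false. We also determine what does exist for two layers. The
generic solution has thirteen parameters, and twelve remain on a hypersurface
where the moduli are equal, as required in \cite{BMS}. There is also one more
homogeneous model, in which the three angles are free and $k$ is a function of
them.

In Section 2 we recall the weights and the relations between their parameters.
In Section 3 these relations are solved by the minors of a matrix. Section 4
gives the elliptic two-layer solution and Section 5 the homogeneous solutions.
The main result is proved in Section 6. The Appendix shows that the solution of
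Section 4 is the generic one.

\section{Modified tetrahedron equations and composite weights}

In this section we collect what we need from \cite{BMS,KMS}. Let $N\ge2$,
$\omega=\exp(2\pi i/N)$, and for $x^N+y^N=z^N$ and $r,s\in\ZZ_N$ put
\[
w(x,y,z|r,s)=\omega^{s(s+N)/2}\prod_{t=1}^{r-s}\frac{y}{z-x\omega^t}.
\]
Apart from a normalization and the gauge factors given in Section 2 of
\cite{BMS}, the weight of a cube is
\begin{equation}
W(a|e,f,g|b,c,d|h)=\sum_{\sigma\in\ZZ_N}
\frac{w(1,x_{13},x_1|d,h+\sigma)\,w(1,x_{24},x_2|a,g+\sigma)}
{w(1,x_{58},x_5|e,c+\sigma)\,w(1/\omega,x_{67},x_6|f,b+\sigma)} .
\end{equation}
Write $X_r=x_r^N$ and $Y_r=X_r-1$ for $r=1,2,5,6$. The $Y_r$ are then the $N$-th
powers of $x_{13},x_{24},x_{58},x_{67}$. The modulus and the six face variables
are
\begin{equation}\label{IJ}
m^2=\frac{X_1X_2}{X_5X_6},\quad I_1=\frac{X_6}{X_2},\quad I_2=\frac{X_5}{X_2},
\quad I_3=\frac{Y_1Y_2}{m^2Y_5Y_6},\quad J_r=m^2I_r .
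\end{equation}
All weights below are non-degenerate: $X_r\ne0,1,\infty$ and $I_r,J_r\ne1$.

The MTE relate eight weights:
\begin{align}
&\sum_d W(a_4|c_2,c_1,c_3|b_1,b_3,b_2|d)\,
\ov W'(c_1|b_2,a_3,b_1|c_4,d,c_6|b_4)\nonumber\\
&\qquad\times W''(b_1|d,c_4,c_3|a_2,b_3,b_4|c_5)\,
\ov W'''(d|b_2,b_4,b_3|c_5,c_2,c_6|a_1)\nonumber\\
&=R\sum_d W'''(b_1|c_1,c_4,c_3|a_2,a_4,a_3|d)\,
\ov W''(c_1|b_2,a_3,a_4|d,c_2,c_6|a_1)\nonumber\\
&\qquad\times W'(a_4|c_2,d,c_3|a_2,b_3,a_1|c_5)\,
\ov W(d|a_1,a_3,a_2|c_4,c_5,c_6|b_4),\label{MTE}
\end{align}
where $R$ does not depend on the spins. By Section 3 of \cite{BMS}, they follow
from a list of monomial relations between the $x$'s and the $N$-th roots of
$I_r-1$, $J_r-1$ which enter the gauge factors. We call these the root
relations. To write down their $N$-th powers, put
\[
L_1=\frac{Y_1\ov Y_6}{Y_6\ov Y_1},\qquad L_2=\frac{Y_1\ov Y_5}{Y_5\ov Y_1},
\qquad L_3=\frac{X_1}{\ov X_1},
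\]
and let $U\sim V$ stand for the six equalities
\[
U_1=V_2''',\quad U_2=V_2',\quad U_3=V_2'',\quad U_1'=V_3''',\quad
U_3'=V_3'',\quad U_1''=V_1''' .
\]
The $N$-th powers of the root relations then amount to
\begin{equation}\label{faces}
I\sim I,\qquad \ov J\sim\ov J,\qquad J\sim\ov I,\qquad \ov I\sim J,\qquad L\sim L,
\end{equation}
\begin{equation}\label{two}
Y_2Y_2''=Y_2'Y_2''',\qquad
\frac{\ov Y_1\ov Y_1''}{\ov X_1\ov X_1''}
=\frac{\ov Y_1'\ov Y_1'''}{\ov X_1'\ov X_1'''},
\end{equation}
\begin{equation}\label{three}
\ov Y_2=\frac{Y_6'Y_6'''}{Y_6''},\qquad
\ov Y_2'=Y_6\frac{Y_2''X_2'''}{X_2''Y_2'''},\qquad
\ov Y_2'''=\frac{Y_5Y_5''}{Y_5'} .
\end{equation}

We will also use the angle-like parameters of \cite{BMS}:
\begin{equation}\label{T}
X_1=\frac{\rho\zeta}{T_1T_2},\quad X_2=\rho\zeta T_1T_2,\quad
X_5=-\frac{\rho\zeta T_1}{mT_2},\quad X_6=-\frac{\rho\zeta T_2}{mT_1},
\end{equation}
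\begin{equation}\label{zeta}
\rho^2=\frac{1+mT_3^2}{1+T_3^2/m},\qquad
\zeta+\frac1\zeta=\frac{1+T_1^2T_2^2-T_1^2T_3^2-T_2^2T_3^2}
{T_1T_2\,\rho\,(1+T_3^2/m)} .
\end{equation}
Here $J_3=-mT_3^2$, $\zeta=\exp(ia_3)$ and $k=(1-m)/(1+m)$. The sign of $m$ can
be absorbed in the $T_r^2$. By the physical region we mean $m,T_r,\rho>0$ and
$0<a_3<\pi$. For $m=1$ and $T_r=\tan(\theta_r/2)$ we have the Bazhanov--Baxter
weight. For the angles of a real tetrahedron, with $m=1$ and $\ov W=W$, the roots
can be chosen so that the root relations hold, and $R=1$ \cite{KMS}.

Now put the spins on the lattice $\ZZ^4$. The cube $(ijl)$ at the site $n$, with
$i<j<l$, carries a weight whose spins $g,c,a,b$ sit at $n$, $n+e_i$, $n+e_j$,
$n+e_l$. Then (\ref{MTE}) belongs to one hypercube: $W,W',W'',W'''$ are the cubes
$(123),(124),(134),(234)$ at $n$, and the barred weights are the opposite cubes.

By the {\em periodic system} we mean the relations (\ref{faces})--(\ref{three})
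on all hypercubes, for weights of period $M_i$ in the direction $i$. The weights
on the four facets of the period cell which meet at the origin form composite
weights $\cW,\cW',\cW'',\cW'''$. The opposite facets carry the same weights. If
the root relations hold, repeated use of (\ref{MTE}) therefore gives
\begin{equation}\label{TE}
\cW\,\cW'\,\cW''\,\cW'''=C\;\cW'''\,\cW''\,\cW'\,\cW
\end{equation}
with a constant $C$. For $M_1=\dots=M_4=2$ the sixteen hypercubes give the
system (6.3) of \cite{BMS}. Unlike that paper, we do not require the four
composite weights to have equal moduli.

\section{Parameterization by a matrix}

In this section we solve (\ref{faces})--(\ref{three}) on the whole lattice and
introduce the associated linear problem. We write $f^{(l)}$ for $f(n+e_l)$.

Let $A(n)$ be a matrix with non-zero entries satisfying
\begin{equation}\label{D}
A_{ij}^{(l)}=A_{ij}-\frac{A_{il}A_{lj}}{A_{ll}},\qquad l\ne i,j,
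\end{equation}
where $i=j$ is allowed. This is the discrete Darboux system \cite{DS} in the form
of \cite{BSch}; its relation to the Bazhanov--Baxter model through the
$q$-oscillator algebra is described in \cite{BMS2}. The right-hand side is a
Schur complement, and the system is consistent because successive Schur
complements commute. It is invariant under the gauge transformations
$A_{ij}\to\lambda_i(n_i)A_{ij}\mu_j(n_j)$.

Since $A_{ii}A_{jj}^{(i)}$ is symmetric in $i,j$, there is a function $\tau$ with
$A_{ii}=\tau^{(i)}/\tau$. Put
\[
\sigma_{ij}=\tau A_{ij},\qquad
K_{ij}=\frac{\tau\,\tau^{(ij)}}{\tau^{(i)}\tau^{(j)}}
=1-\frac{A_{ij}A_{ji}}{A_{ii}A_{jj}} .
\]
For the cube $(ijl)$ rename $X_2,X_5,X_6,X_1$ as $X_{00},X_{10},X_{01},X_{11}$,
and likewise for $Y$. With $n_{st}=n+se_i+te_l$ we set
\begin{equation}\label{XY}
X_{st}=\frac{\sigma_{il}^{(j)}(n)\,\tau(n_{st})}{\sigma_{il}(n)\,\tau^{(j)}(n_{st})},
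\qquad
Y_{st}=-\frac{\sigma_{ij}(n_{0t})\,\sigma_{jl}(n_{s0})}
{\sigma_{il}(n)\,\tau^{(j)}(n_{st})} .
\end{equation}
The first formula says that $X_{st}=B/A_{jj}(n_{st})$, where
$B=A_{jj}-A_{ij}A_{jl}/A_{il}$. The equalities $Y_{st}=X_{st}-1$ are the following
consequences of (\ref{D}):
\begin{gather*}
A_{jj}-B=\frac{A_{ij}A_{jl}}{A_{il}},\qquad
A_{jj}^{(i)}-B=\frac{A_{ij}A_{jl}^{(i)}}{A_{il}},\\
A_{jj}^{(l)}-B=\frac{A_{ij}^{(l)}A_{jl}}{A_{il}},\qquad
A_{jj}^{(il)}-B=\frac{A_{ij}^{(l)}A_{jl}^{(i)}A_{ll}}{A_{il}A_{ll}^{(i)}} .
\end{gather*}

Let us verify the relations. From (\ref{XY}),
\begin{equation}\label{IK}
(I_1,I_2,I_3)=\Bigl(\frac1{K_{jl}},\frac1{K_{ij}},\frac1{K_{il}}\Bigr),\qquad
m^2=\frac{\tau\,\tau^{(ij)}\tau^{(il)}\tau^{(jl)}}
{\tau^{(i)}\tau^{(j)}\tau^{(l)}\tau^{(ijl)}},
\end{equation}
and the $J_r$ are the values of $1/K$ on the opposite faces. Each equality in
the first four relations (\ref{faces}) thus refers to one face shared by two
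cubes. Next, with $s_{ij}=\sigma_{ij}/\tau^{(ij)}$ we have
\[
Y_1/Y_6=s_{jl}^{(i)}/s_{jl},\qquad Y_1/Y_5=s_{ij}^{(l)}/s_{ij},\qquad
X_1=s_{il}^{(j)}/s_{il}.
\]
So $L_r$ is symmetric in the two directions transverse to the $r$-th face, which
is $L\sim L$. The two sides of the equations (\ref{two}) are equal to
\[
\frac{\sigma_{12}\sigma_{23}\sigma_{34}}{\sigma_{14}\tau^{(2)}\tau^{(3)}},\qquad
\frac{\sigma_{12}^{(34)}\sigma_{23}^{(14)}\sigma_{34}^{(12)}}
{\sigma_{14}^{(23)}\tau^{(134)}\tau^{(124)}},
\]
respectively, and those of (\ref{three}) to
\[
-\frac{\sigma_{12}^{(4)}\sigma_{23}^{(4)}}{\sigma_{13}^{(4)}\tau^{(24)}},\qquad
-\frac{\sigma_{12}^{(3)}\sigma_{24}^{(3)}}{\sigma_{14}^{(3)}\tau^{(23)}},\qquad
-\frac{\sigma_{23}^{(1)}\sigma_{34}^{(1)}}{\sigma_{24}^{(1)}\tau^{(13)}} .
\]

Now we prove the converse. By (\ref{IJ}), a weight is determined by the $I_r$
and $Y_2$, and also by the $J_r$ and $X_1$. On one hypercube use left and right
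diagonal factors to fix $A_{ii}=A_{12}=A_{23}=A_{34}=1$. The equation
$Y_2=-A_{ij}A_{jl}/(A_{il}A_{jj})$ for $W,W''',W'$ determines
$A_{13},A_{24},A_{14}$, and it then holds for $W''$ by (\ref{two}). The entries
below the diagonal are determined by (\ref{IK}), consistently because $I\sim I$.

This matrix reproduces the four unbarred weights, and their non-degeneracy shows
that no entry vanishes on their faces. By (\ref{faces}) and (\ref{three}) the
same holds for $\ov W,\ov W',\ov W'''$. The last cube shares all its faces with
the other seven, and (\ref{faces}) fixes its $\ov J_r''$ and $\ov X_1''$. Hence
the nine parameters of one MTE are those of a $4\times4$ matrix modulo diagonal
factors. In the same way one weight is a $3\times3$ matrix modulo diagonal
factors.

It remains to glue the hypercubes. Neighbours share a weight, so for any choice
of the matrices
\[
A_{ij}^{(l)}=g_{i,l}\,(A_{ij}-A_{il}A_{lj}/A_{ll})\,h_{j,l},\qquad i,j\ne l .
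\]
Compare the two paths around a plaquette. The holonomy of $g_{i,\cdot}$ is a
number $\kappa$ which is the same for both transverse indices $i$, and that of
$h_{j,\cdot}$ is $1/\kappa$. The oriented product of $\kappa$ over the boundary
of a cube is $1$, since all six factors can be computed with the same $i$. So
$\kappa$ is a coboundary, and it is removed by rescaling $g$ and $1/h$ by a common
factor on each edge. Then $g_{i,\cdot}$ and $h_{i,\cdot}$ are flat on the
hyperplanes $n_i={\rm const}$, and they are removed by rescaling rows and columns.

If two solutions of (\ref{D}) in three or four dimensions give the same weights,
they differ by factors $\lambda_i(n)\mu_j(n)$. The ratio
$\lambda_i^{(l)}/\lambda_i=\mu_j/\mu_j^{(l)}$ is independent of $i,j\ne l$. It is
therefore flat and can be removed too. We conclude that {\em the non-degenerate
solutions of (\ref{faces})--(\ref{three}) on $\ZZ^4$ are in one-to-one
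correspondence with the solutions of (\ref{D}) with non-zero entries, modulo
gauge}. The weights are periodic when
\begin{equation}\label{per}
A_{ij}(n+M_le_l)=\lambda_{i,l}(n_i)\,A_{ij}(n)\,\mu_{j,l}(n_j).
\end{equation}

Bordering $A$ by a column $u$ and a row $v$, we get two consistent linear problems
\begin{equation}\label{lin}
u_i^{(l)}=u_i-\frac{A_{il}u_l}{A_{ll}},\qquad
v_i^{(l)}=v_i-\frac{v_lA_{li}}{A_{ll}},\qquad l\ne i .
\end{equation}
We place $u_i(n)$ and $v_i(n)$ on the edge from $n$ to $n+e_i$. On a face any two
of the four values determine the other two. A solution in a box is therefore
freely determined by its values on the coordinate axes through any one site. The
currents $c_i=u_iv_i/A_{ii}$ are the decrements of the corner entry of the
bordered matrix, so they are conserved:
\begin{equation}\label{cons}
c_i+c_l^{(i)}=c_l+c_i^{(l)} .
\end{equation}

In the periodic case the operators
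\[
(S_lu)_i(n)=\frac{u_i(n+M_le_l)}{\lambda_{i,l}(n_i)},\qquad
(S_lv)_i(n)=\frac{v_i(n+M_le_l)}{\mu_{i,l}(n_i)}
\]
act on solutions. The commutator $S_1S_2S_1^{-1}S_2^{-1}$ is a gauge
transformation fixing $A$, hence a constant. The column $(A_{13},A_{23})$ solves
(\ref{lin}) on a plane spanned by $e_1,e_2$ and is an eigenvector of both $S_1$
and $S_2$, so this constant is $1$. Thus all $S_l$ commute. It follows that
$\lambda_{i,l}$ and $\mu_{i,l}$ are periodic in $n_i$ for $l\ne i$.

Joint eigenvectors of the $S_l$ will be called Bloch solutions, and their
eigenvalues multipliers. On a plane spanned by $e_1,e_2$, let $\mathcal M$ be the
matrix taking the values of $u$ on the bottom and left sides of a period
rectangle to those of $S_2u$ on the bottom and $S_1u$ on the left side. A planar
Bloch solution with multipliers $(x,y)$ exists if and only if
\begin{equation}\label{curve}
P(x,y)\equiv\det\bigl(\mathcal M-{\rm diag}(y\,1_{M_1},\,x\,1_{M_2})\bigr)=0 .
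\end{equation}

\section{Two-layer model}

In this section we solve the two-layer system. The formulae are the
interaction-round-a-cube counterpart of the genus one case of \cite{GPS}.

Let $\theta(z)$ be the odd theta function with quasi-periods $1,\eta$, and put
$\varphi_\xi(z)=\theta(\xi+z)/(\theta(\xi)\theta(z))$. The three-term theta
identity can be written as
\begin{equation}\label{Fay}
\varphi_\xi(p-q)-\frac{\varphi_\xi(p-q')\varphi_\xi(p'-q)}{\varphi_\xi(p'-q')}
=\varphi_{\xi+p'-q'}(p-q)\,
\frac{\theta(p-p')\theta(q-q')}{\theta(p-q')\theta(q-p')} .
\end{equation}
Attach two points $p_i(s),q_i(s)$ to the layer $n_i=s$, put $d_i=p_i-q_i$, and
define
\[
\xi_{n+e_i}=\xi_n+d_i(n_i),\qquad
F_i(z;s+1)=F_i(z;s)\frac{\theta(z-p_i(s))}{\theta(z-q_i(s))},\qquad F_i(z;0)=1 .
\]
By (\ref{Fay}) the matrix
\begin{equation}\label{Aell}
A_{ij}(n)=\varphi_{\xi_n}(p_i-q_j)\,
\frac{\prod_{l\ne i}F_l(p_i;n_l)}{\prod_{l\ne j}F_l(q_j;n_l)},
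\qquad p_i=p_i(n_i),\quad q_j=q_j(n_j),
\end{equation}
satisfies (\ref{D}). For the cube $(ijl)$, with $b=\xi_n+p_i-q_l$, it gives
\begin{equation}\label{Xell}
X=\frac{\theta(b+d_j)\,\theta(b-y+z)}{\theta(b)\,\theta(b-y+z+d_j)}\;
\frac{\theta(y-p_j)\,\theta(z-q_j)}{\theta(y-q_j)\,\theta(z-p_j)},
\end{equation}
where $(y,z)=(p_i,q_l),(q_i,q_l),(p_i,p_l),(q_i,p_l)$ for $X_2,X_5,X_6,X_1$.
These expressions are elliptic in $\xi_n$ and in each point. They do not change
when all arguments change sign.

Now let $p_i(s)$ and $q_i(s)$ have period two and
\begin{equation}\label{abel}
p_i(0)+p_i(1)=q_i(0)+q_i(1),\qquad i=1,\dots,4 .
\end{equation}
Then $\xi_n$ is periodic, and {\em (\ref{Xell}) solves the two-layer system}.
There are three parameters for each direction, together with $\xi_0$ and $\eta$,
and a common shift of the points has no effect. This leaves thirteen parameters.
Ten of them enter $\cW$, and $\cW'$ contains three more. In the Appendix we show
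that they are independent, and that every solution with generic data on one
lattice plane is of this form.

We still have to choose the $N$-th roots and to find $C$ in (\ref{TE}). Identity
(\ref{Fay}) also holds with $\varphi(z)=1/z$ and $\theta(z)=z$. So the
cross-ratios
\begin{equation}\label{Xrat}
X=\frac{(y-p_j)(z-q_j)}{(y-q_j)(z-p_j)}
\end{equation}
solve the periodic system for arbitrary periodic points. They have $m^2=1$ and
define the {\em inhomogeneous Bazhanov--Baxter model}. This family contains the
solution of \cite{KMS}, for which $p_i,q_i$ are the stereographic images of the
two unit normals to the $i$-th face of the tetrahedron (cf.\ \cite{S}). It also
contains the limit of (\ref{Xell}) as $\eta\to i\infty$ with $\xi_0-\eta/2$
bounded, in the variables $\exp(2\pi ip)$ and $\exp(2\pi iq)$.

The non-degenerate members of each of the two families form a connected set.
Hence any solution (\ref{Xell}) can be joined to that of \cite{KMS} by a path of
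non-degenerate periodic solutions. Continue all roots along this path. The ratio
of the two sides of a root relation is a continuous $N$-th root of unity, so it
stays equal to $1$. Each weight is an invertible matrix in the spins $a,h$, by
the inversion relation of \cite{BMS}, and the two sides of (\ref{TE}) are
products of the same such matrices. Comparing determinants we see that $C$ is a
root of unity of bounded order. It is therefore constant along the path, and
$C=1$. The usual argument \cite{BS} now gives $[T(\cW),T(\cW')]=0$ for the
two-layer transfer matrices.

Let us compare this with \cite{BMS}. The modulus is given by (\ref{IK}) with
$\tau$ replaced by $\theta(\xi_n)$. Since $d_i(1)=-d_i(0)$, the moduli $m$ and
$1/m$ alternate inside each composite weight, but in general $m,m',m'',m'''$ are
different. Suppose that
\begin{equation}\label{eqmod}
2\xi_0+d_1(0)+d_2(0)+d_3(0)+d_4(0)=\eta .
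\end{equation}
The function $e^{i\pi y}\theta(y+\eta/2)$ is even. So, up to an exponential which
cancels in (\ref{IK}), $\theta(\xi_n)$ takes equal values at opposite corners of
the hypercube, and the four values of $m^2$ coincide. The hypersurface
(\ref{eqmod}) has twelve parameters, the number reported in \cite{BMS}. As
$\eta\to i\infty$ eleven remain, eight of them in $\cW$, again as reported there.
At finite $\eta$, however, $\cW$ keeps its ten parameters and (\ref{eqmod}) fixes
$d_4$. The third parameter of the commuting family appears when the moduli are
allowed to differ.

\section{Homogeneous solutions}

We call a solution homogeneous if all cubes of $\cW$ have the same $T_1,T_2,T_3$
and $\zeta$ in (\ref{T}), while $(m,\rho)$ alternates with $(1/m,1/\rho)$ as on a
checkerboard. Nothing is required of $\cW',\cW'',\cW'''$, and the choice of
$N$-th roots may vary from cube to cube. In this section we find all such
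solutions.

The eight cubes $(123)$ around a site $n$ are always related. Put
$n'=n-se_1-te_3$. By (\ref{XY}) the expression in brackets below is a function of
$s$ times a function of $t$, so
\begin{equation}\label{vertex}
\prod_{s,t=0,1}\left[Y_{st}(n')\,\frac{X_{st}(n'-e_2)}{Y_{st}(n'-e_2)}
\right]^{(-1)^{s+t}}=1 .
\end{equation}
Relations of this kind occur among the internal constraints of \cite{Boos}, where
they are not applied to the conjecture.

Mark the weight with modulus $1/m$ by a tilde. Using $J_3=m^2\wt J_3$ and
$m^2\wt X_1\wt X_2=\wt X_5\wt X_6$, we reduce (\ref{vertex}) to
\[
\frac{(Y_5Y_6)^2}{X_5X_6}=\frac{(\wt Y_5\wt Y_6)^2}{\wt X_5\wt X_6} .
\]
With $\gamma=\rho/m$ and $\nu=T_1/T_2+T_2/T_1$ the left-hand side is
$(\nu+\gamma\zeta+1/(\gamma\zeta))^2$. The right-hand side is the same with
$\gamma\to1/\gamma$. Hence
\[
(\gamma-\gamma^{-1})(\zeta-\zeta^{-1})
\bigl[2\nu+(\gamma+\gamma^{-1})(\zeta+\zeta^{-1})\bigr]=0 .
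\]
The first factor vanishes only for $m^2=1$. By (\ref{zeta}) the last factor,
multiplied by $T_1T_2(1+mT_3^2)(1+T_3^2/m)$, equals
\[
(m+m^{-1})(1+T_1^2T_2^2+T_1^2T_3^2+T_2^2T_3^2)
+2(T_1^2+T_2^2+T_3^2+T_1^2T_2^2T_3^2).
\]
Thus {\em a homogeneous solution is either the Bazhanov--Baxter model ($m^2=1$),
or the static model ($\sin a_3=0$), or it satisfies}
\begin{equation}\label{third}
k^2=-\prod_{r=1}^3\frac{1+T_r^2}{1-T_r^2}.
\end{equation}
In the elliptic angles of \cite{BMS} the last condition reads
\[
{\rm dn}\,\theta_1\,{\rm dn}\,\theta_2\,{\rm dn}\,\theta_3
+k^2\,{\rm cn}\,\theta_1\,{\rm cn}\,\theta_2\,{\rm cn}\,\theta_3=0 .
\]

Now we show that {\em the third case occurs, with $T_1,T_2,T_3$ independent}. In
Section 4 leave the fourth direction generic. For $i=1,2,3$ take
$p_i(s)=(-1)^sp_i$ and $q_i(s)=(-1)^sq_i$, where
\begin{equation}
p_1=0,\quad q_1=\frac12,\quad p_2=\frac\eta2,\quad q_2=\frac{1+\eta}2,\quad
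2\xi_0+p_3-q_3=\frac12 .
\end{equation}
For generic $p_3,q_3,\eta$ all weights are non-degenerate. When $n_3$ is odd,
change the sign of all arguments in (\ref{Xell}). Then every cube of $\cW$ has the
same points $p_i,q_i$, and $\xi\equiv\xi_0+(n_1+n_2+n_3)/2$. So two weights
alternate.

These weights share their faces, so they have the same $T_r$ and inverse moduli.
By (\ref{zeta}) we have $\wt\zeta=\zeta^{\pm1}$, and $X_1\wt X_2=\zeta\wt\zeta$.
The function $r(z)=\theta(z-1/2)/\theta(z)$ is odd and satisfies
$r(z)r(z+1/2)=-1$. Using this in (\ref{Xell}) we obtain
\[
X_1\wt X_2=r(p_3-\eta/2)\,r(q_3-\eta/2),\qquad m^2=r(\xi_0)^{-4}.
\]
Neither is identically $1$. Hence generically $\wt\zeta=\zeta$, $\zeta^2\ne1$ and
$m^2\ne1$, so the solution is homogeneous and of type (\ref{third}).

Finally, on a checkerboard the three quantities $T_r^{\pm4}$ are
\[
K_{ij}K_{ij}^{(i)}=F_i(p_j;2)/F_i(q_j;2).
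\]
These are the cross-ratios of the pairs $(\wp(p_i),\wp(q_i))$ and
$(\wp(p_j),\wp(q_j))$. As $p_3,q_3,\eta$ vary, the six values of the Weierstrass
function run over all generic six-point configurations up to M\"obius maps. So
the $T_r$ are independent.

\section{Rigidity of the Bazhanov--Baxter model}

In this section the periods are arbitrary. We call a weight positive if
\begin{equation}\label{pos}
\im X_1>0,\qquad \im X_2>0,\qquad \im X_5<0,\qquad \im X_6<0 .
\end{equation}
This is an open condition on four complex parameters, and by (\ref{T}) it holds
throughout the physical region. Our main result is the following.

\medskip
{\em If in a solution of the periodic system all elementary weights of $\cW$ are
positive, then they have the form (\ref{Xrat}), with $p_i,q_i$ depending only on
$n_i$. In particular $m^2=1$ on every cube of $\cW$.}
\medskip

We use only the $3\times3$ matrices $A(n)$, $n\in\ZZ^3$, which describe $\cW$.
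First we show that they have no periodic infinitesimal deformations except gauge
ones. Then we apply this to the deformations produced by the linear problem.

\paragraph{Infinitesimal deformations.}
Let $\delta A$ solve the linearization of (\ref{D}). Write $\dot f=\delta f/f$,
and suppose that all $\dot A_{ij}$ are periodic. Then $\dot\tau$ is periodic up to
a linear function of $n$. After subtracting a constant infinitesimal gauge
transformation, which does not affect the $X_{st}$, we may assume that $\dot\tau$
and $\dot\sigma_{ij}$ are periodic.

Put $a\wedge b=\im(a\,b^*)$, where the star is complex conjugation. We use the
form familiar from ideal triangulations of hyperbolic manifolds \cite{NZ,Choi},
with the $X_{st}$ in the role of the shapes of tetrahedra:
\begin{equation}\label{H}
H=\sum_{s,t}(-1)^{s+t}\dot X_{st}\wedge\dot Y_{st}
=\sum_{s,t}\frac{(-1)^{s+t}\im X_{st}}{|X_{st}Y_{st}|^2}\,|\delta X_{st}|^2 .
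\end{equation}
By (\ref{pos}) all four coefficients on the right are positive. On the other hand,
with $\Delta_lf=f^{(l)}-f$, formulae (\ref{XY}) give
\begin{align*}
\dot X_{st}&=\Delta_2\dot\sigma_{13}+\dot\tau(n_{st})-\dot\tau^{(2)}(n_{st}),\\
\dot Y_{st}&=\dot\sigma_{12}(n_{0t})+\dot\sigma_{23}(n_{s0})
-\dot\sigma_{13}-\dot\tau^{(2)}(n_{st}).
\end{align*}
We have $X_{0t}/X_{1t}=K_{12}(n_{0t})$ and $X_{s0}/X_{s1}=K_{23}(n_{s0})$. The four
terms of $\dot Y_{st}$ therefore contribute to $H$, in turn,
\begin{gather*}
-\Delta_3(\dot K_{12}\wedge\dot\sigma_{12}),\qquad
-\Delta_1(\dot K_{23}\wedge\dot\sigma_{23}),\qquad
(\Delta_2\dot K_{13})\wedge\dot\sigma_{13},\\
\dot K_{13}^{(2)}\wedge\Delta_2\dot\sigma_{13}
-\Delta_1\Delta_3(\dot\tau\wedge\dot\tau^{(2)}).
\end{gather*}
Adding them we get
\begin{multline}
H=\Delta_2(\dot K_{13}\wedge\dot\sigma_{13})
-\Delta_3(\dot K_{12}\wedge\dot\sigma_{12})\\
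-\Delta_1(\dot K_{23}\wedge\dot\sigma_{23})
-\Delta_1\Delta_3(\dot\tau\wedge\dot\tau^{(2)}).
\end{multline}
The sum of $H$ over a period cell is zero, so $\delta X_{st}=0$ on every cube. The
monomials $1-K_{ij}$ and $Y_2$, which determine $A$ up to diagonal factors, do not
vary either. Hence at each site
\begin{equation}\label{ab}
\dot A_{ij}=\alpha_i-\beta_j
\end{equation}
for some numbers $\alpha_i,\beta_j$. From now on the three directions play the
same role.

\paragraph{Bloch pairs.}
If $u$ and $v$ solve (\ref{lin}), then $\delta A_{ij}=u_iv_j$ solves the
linearization of (\ref{D}). Indeed, the variation of the right-hand side of
(\ref{D}) is $u_i^{(l)}v_j^{(l)}$. By a Bloch pair we mean non-zero Bloch solutions
$u,v$ with mutually inverse multipliers. For such a pair $\dot A_{ij}$ is
periodic, so (\ref{ab}) holds.

Let us show that Bloch pairs exist. The solution $S_1u-xu$ vanishes if it
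vanishes on the three axes. On the first axis this condition extends $u_1$ from
one period. On each half of the other two axes it is a triangular system, with
diagonal entries $1/\lambda_{i,1}(s)-x$ or $\mu_{i,1}(s)-x$. So, for all but
finitely many $x$, the solutions with $S_1u=xu$ are freely determined by $M_1$
consecutive values of $u_1$. The same holds for the solutions with $S_1v=v/x$.

The sum of $c_1$ over a period is a non-degenerate pairing of these two spaces.
By (\ref{cons}) it is invariant under $S_2$ and $S_3$. Therefore every eigenvalue
$y$ of $S_2$ in the first space belongs to a Bloch pair. The triangular argument
applies equally to planar solutions, so these eigenvalues are the roots of the
polynomial $P(x,y)$ of any plane $n_3={\rm const}$.

For a Bloch pair we have $u_iv_j=(\alpha_i-\beta_j)A_{ij}$ at each site. Suppose
that the vectors $u,v$ at the site are non-zero and that some $u_l$ vanishes.
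Then all $\beta_j$ are equal, and each row of $A$ with $u_i\ne0$ is proportional
to $v$. There is only one such row, because $K_{ij}\ne0$. The same applies to
columns. So every cube is of one of the following types:
\begin{itemize}
\item[(A)] all $u_i$ and $v_j$ are non-zero;
\item[(B$_i$)] $u\propto e_i$ and $v$ is proportional to the $i$-th row of $A$, or
$v\propto e_i$ and $u$ is proportional to the $i$-th column, with non-zero factors;
\item[(C)] $u$ or $v$ vanishes on the whole cube.
\end{itemize}
In type (A) all three currents are non-zero, in type (B$_i$) only $c_i$, and in
type (C) none. Moreover $c_i=\dot A_{ii}$ and $\Delta_lc_i=\dot K_{il}=0$ for
$l\ne i$, so $c_i$ depends only on $n_i$.

Suppose that one cube is of type (A). Its neighbours have at least two non-zero
currents, so all cubes are of type (A), and
\[
A_{ij}=\frac{u_iv_j}{\alpha_i-\beta_j}
\]
everywhere. By (\ref{D}) and (\ref{ab}), $\dot A^{(l)}_{ij}=\alpha_i-\beta_j$ for
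$i,j\ne l$. Thus $\Delta_l\alpha_i=\Delta_l\beta_j$ does not depend on $i,j\ne l$.
As in Section 3, it is removed by adding a common function of $n$ to all
$\alpha_i,\beta_j$. Then $\alpha_i=p_i(n_i)$ and $\beta_j=q_j(n_j)$, and we obtain
(\ref{Xrat}).

\paragraph{Degenerate pairs.}
It remains to exclude the possibility that no Bloch pair has a cube of type (A).
Assume that this is the case. We claim that each member of each Bloch pair then
vanishes on all edges of some lattice plane.

If a cube of type (B$_i$) occurs, its whole layer $n_i={\rm const}$ has $c_i\ne0$
and is of this type. On such a cube $u$ vanishes on one of the two faces
orthogonal to $e_i$, and on no edge of the other. Adjacent cubes of the layer
share edges of these faces, so $u$ vanishes on one of the two planes bounding the
layer. The same is true of $v$.

Otherwise all cubes are of type (C). Take a maximal face-connected set of cubes
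on which $u\ne0$. Each of its cubes has a non-zero face of every orientation
$(il)$. A non-zero face has at most one zero edge, so it is followed, in the
direction $e_i$ or $e_l$, by another non-zero face. The set is therefore unbounded
in one direction out of each pair, that is, in at least two directions.

On this set $v$ vanishes. If a solution vanishes on a box and on an adjacent
cube, it vanishes on the smallest box containing both, because it vanishes on
three axes of that box. So $v$ vanishes on a box unbounded in two directions, and
by periodicity of its zeros on a whole plane. Exchanging $u$ and $v$ we complete
the proof of the claim.

Now let a non-zero Bloch solution $u$ vanish on a plane $n_i=s$, and hence on all
planes $n_i=s+rM_i$. It has two further properties. First, there is a
{\em starting layer}, in which $u\ne0$ although $u$ vanishes on the lower plane. By
(\ref{lin}), $u_i$ is a non-zero constant in this layer. So the multipliers in the
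two directions $l\ne i$ belong to the finite set of values of $1/\lambda_{i,l}$.
Second, the multiplier in the direction $i$ can be changed at will: multiply $u$
by $\kappa^r$ between the $r$-th and the next of the above planes. The same holds
for $v$.

Take a Bloch pair with a generic third multiplier. By the first property its
member $u$ can vanish only on planes $n_3={\rm const}$. Let $x_0,y_0$ be its other
multipliers. On the upper plane of a starting layer $u$ is a non-zero planar
Bloch solution, so $P(x_0,y_0)=0$ for that plane.

Choose an irreducible component of the curve $P=0$ through this point. Exchanging
the directions 1 and 2 if necessary, we may assume that $x$ is not constant on
it. Its generic points give Bloch pairs. Since $x$ is generic, their members
vanish on planes $n_1={\rm const}$, and so $y$ lies in a finite set. The component
is thus the line $y=y_0$. We have obtained a solution $v$ with multipliers
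$(1/x,1/y_0,1/z_0)$, for some $z_0$, which vanishes on a plane $n_1={\rm const}$.

By the second property we can change the first multiplier of $v$ to $1/x_0$ and
the third multiplier of $u$ to $z_0$. Then $u,v$ form a Bloch pair. On a cube
common to their starting layers they are non-zero multiples of $e_3$ and $e_1$.
This cube is of none of the types (A), (B$_i$), (C). The contradiction completes
the proof.

\medskip
As a consequence, a periodic solution whose $\cW$ is close enough to the
Bazhanov--Baxter weights of a real spherical triangle has $k=0$. The family
conjectured in \cite{BMS} therefore does not exist, however its eight weights are
made to depend on the angles and on $k$. Increasing the number of layers does not
help.

\section{Conclusion}

We have identified the parameters of the modified tetrahedron equations with the
solutions of the discrete Darboux system. For two layers this gives the generic
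solution (\ref{Xell}), (\ref{abel}), with ten parameters in the weight and three
in the commuting family. It also gives the complete list of homogeneous models,
including the model (\ref{third}). For all periods we have shown that the
positive solutions are inhomogeneous Bazhanov--Baxter models. A model of this
class with $k\ne0$ must therefore contain weights which violate (\ref{pos}). The
static model, with real $X_r$, lies on the boundary of that region.

Our statements concern the relations (\ref{faces})--(\ref{three}). They do not
exclude a deformation that is integrable for a different reason. We have not
listed the two-layer solutions with non-generic planar data, and we have not
calculated any partition function. The homogeneous model (\ref{third}) seems a
natural candidate for such a calculation.

\section{Appendix}

Here we prove that {\em every two-layer solution whose data on the plane
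$n_3=n_4=0$ lie outside a proper algebraic subset is given by (\ref{Xell}),
(\ref{abel})}. The method is the spectral curve method used for such systems by
Korepanov \cite{Kor}.

By planar data we mean the entries $A_{ij}$ with $i,j\in\{1,2\}$, modulo gauge.
They are determined by the four values of $K_{12}$ and the four values of
$A_{12}A_{12}^{(12)}/(A_{12}^{(1)}A_{12}^{(2)})$. The product of the latter four is
$1$, because $S_1$ and $S_2$ commute. So the planar data are points of a
seven-dimensional torus.

The curve (\ref{curve}) has bidegree $(2,2)$. At a smooth point of it the Bloch
solution $u$ is unique up to a factor. By (\ref{cons}), the boundary values of the
solutions $u$ and $v$ on a period square form two subspaces, each the annihilator
of the other. So do the boundary values satisfying the Bloch conditions with
multipliers $(x,y)$ and $(1/x,1/y)$. Hence the corresponding spaces of Bloch
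solutions $u$ and $v$ have equal dimensions.

For the data (\ref{Aell}) identity (\ref{Fay}) gives the planar solutions
\begin{align*}
u_i(z)&=\varphi_{\xi_n}(p_i-z)\,
\frac{\prod_{l\ne i}F_l(p_i;n_l)}{\prod_lF_l(z;n_l)},\\
v_j(z)&=\varphi_{\xi_n}(z-q_j)\,
\frac{\prod_lF_l(z;n_l)}{\prod_{l\ne j}F_l(q_j;n_l)},
\end{align*}
where the products over all $l$ may be restricted to $l=1,2$. The multipliers of
$u(z)$ are $x(z)=1/F_1(z;2)$ and $y(z)=1/F_2(z;2)$, and those of $v(z)$ are their
inverses.

Assume that $p_1(0)+p_1(1)\not\equiv p_2(0)+p_2(1)$. Then $z\mapsto(x,y)$ is
birational onto a curve of bidegree $(2,2)$. This curve has genus one, so it is
smooth, and it coincides with (\ref{curve}). It determines $\eta$ and the eight
points, which are the zeros and poles of $x$ and $y$, up to a common shift and
discrete choices. The zeros $\xi_n+p_1$ and $p_2$ of $u_1(z)/u_2(z)$ then determine
$\xi_n$. So the map from the seven elliptic parameters to the torus has discrete
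fibres. It is algebraic on the moduli space of elliptic curves with marked
points, so its image contains the complement of a proper algebraic subset.

Now take any two-layer solution whose planar data are of this form. On the plane
the column $(A_{13},A_{23})$ is a Bloch solution, so it is a multiple of $u(q)$
for some $q$. In the same way the row $(A_{31},A_{32})$ is a multiple of $v(p)$.
The two factors are fixed by the gauge.

Equation (\ref{D}) determines $A_{33}$ on the plane up to an additive constant. By
(\ref{per}) the two periods multiply it by $x(q)/x(p)$ and $y(q)/y(p)$. If
$p\not\equiv q$, one of these numbers differs from $1$, so $A_{33}$ is unique and is
given by (\ref{Aell}). If $p\equiv q$, then $A_{33}$ is periodic, and the currents
of the pair $u(q),v(q)$ sum to zero over both periods. But the limit $p\to q$ in
(\ref{Aell}) shows that these sums are non-zero multiples of $x'(q)$ and $y'(q)$.
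These derivatives do not both vanish, so this case does not occur.

By (\ref{Fay}) the next plane carries elliptic data with the same curve and
points, and with $\xi$ replaced by $\xi+p-q$. The same argument applies to the
fourth direction, and $A_{34}$ and $A_{43}$ are fixed in the same way as $A_{33}$.
Induction on $n_3+n_4$ gives (\ref{Aell}) throughout the period cell.

Finally, $S_3$ commutes with $S_1$ and $S_2$ and identifies the planes $n_3=0$ and
$n_3=2$. So $u_1(z)/u_2(z)$ has the same zeros on both, that is,
$d_3(0)+d_3(1)\equiv0$. A suitable choice of the representative of $q_3(1)$ gives
(\ref{abel}) for $i=3$, and similarly for $i=4$. All thirteen parameters have been
recovered from the weights up to discrete choices, so they are independent. The
same argument without the fourth direction recovers the ten parameters of $\cW$.

\end{document}
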